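# How Hard Is Exact Comparison of Three or More Strings? Center Distance and Compressed Alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $k$ strings of total length $N$, dynamic programming finds the longest common subsequence (LCS) and the median edit distance in $O(N^k)$ time, and the center edit distance in $O(N^{2k-1})$ time. Two large gaps have remained. For the center distance, the best lower bound was $N^{k-o(1)}$. For LCS and median distance of strings compressed to size $n$, it was $(N^{k-1}n)^{1-o(1)}$.

For every $k\ge3$, we close both gaps for combinatorial algorithms. Under the combinatorial clique hypothesis, the exponents $2k-1$ and $k$ are optimal, even when $n\le N^{\alpha}$ for an arbitrarily small $\alpha>0$. For unrestricted algorithms, we prove lower bounds of $N^{2k-3/2-o(1)}$ for the center distance and $N^{k-o(1)}/(N/n)^{k/(2k-1)}$ for compressed LCS and median distance. These hold unless both Orthogonal Vectors with many lists and satisfiability of branching programs have polynomially faster algorithms. All four bounds rest on one theorem: alignments of three or more strings can simulate arbitrary multi-tape automata.

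## 1 Introduction

Comparing several sequences at once is a basic task in computational biology, and the sequences are often repetitive enough to be stored in compressed form. Three classical measures for strings $X_1,\dots,X_k$ are the LCS length, the median distance, and the center distance. Writing $\delta_E$ for the unit-cost edit distance, the last two are
$$\min_C\sum_{j}\delta_E(X_j,C)\qquad\text{and}\qquad \min_C\max_{j}\delta_E(X_j,C).$$
Throughout, $k$ is a constant, $N$ is the total length of the strings, and $n$ is the total size of the grammars representing them.

On uncompressed input, the $O(N^k)$-time algorithms for LCS and median distance have matching conditional lower bounds [ABV15a, HBGT20]. The center distance is much less understood. The algorithm of Nicolas and Rivals takes $O(N^{2k})$ time [NR05], whereas the lower bound of Hoppenworth, Bentley, Gibney, and Thankachan is $N^{k-o(1)}$ [HBGT20].

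For two strings, compression removes a whole dimension: $\tilde O(nN)$ time suffices [Tis15]. Ganesh, Kociumaka, Lincoln, and Saha [GKLS22] showed that it removes at most one dimension for $k$ strings, by proving a lower bound of $(N^{k-1}n)^{1-o(1)}$. For $k\ge3$, however, no polynomial improvement over $O(N^k)$ is known. They list both gaps among their open problems.

1. *Does the center distance really need about twice the exponent of the median distance?*
2. *Does compression save a dimension for three or more strings, as it does for two?*

We answer yes to the first question and no to the second, under two hypotheses stated in Section 3. Hypothesis A follows from the Orthogonal Vectors hypothesis used in [GKLS22], and also from the hardness of branching-program satisfiability. Hypothesis B is the combinatorial clique hypothesis.

#### Center Distance: The doubled exponent is necessary.

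**Theorem 1.1.** *Fix $k\ge3$ and $\epsilon,\alpha>0$. Consider the center distance of $k$ strings over an alphabet of size $O(k)$.*

*(a) Under Hypothesis A, it cannot be computed in $O(N^{2k-3/2-\epsilon})$ time.*

*(b) Under Hypothesis B, no combinatorial algorithm computes it in $O(N^{2k-1-\epsilon})$ time, even given grammars of size $n\le N^\alpha$.*

Part (b) is tight, since a small change to the known dynamic program gives $O(N^{2k-1})$ time (Proposition 7.1). For three strings, the lower bound on the exponent rises from $3$ to $4.5$, and to the optimal $5$ for combinatorial algorithms.

#### Compression: Two strings are the exception.

**Theorem 1.2.** *Fix $k\ge3$, $\alpha\in(0,1)$, and $\epsilon>0$. Consider the LCS length, or the median distance, of $k$ strings over an alphabet of size $O(k)$, given by grammars of size $n\le N^\alpha$.*

*(a) Under Hypothesis A, it cannot be computed in $O\big(N^{k-(1-\alpha)\frac{k}{2k-1}-\epsilon}\big)$ time.*

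*(b) Under Hypothesis B, no combinatorial algorithm computes it in $O(N^{k-\epsilon})$ time.*

Part (a) polynomially improves the bound of [GKLS22] for every $\alpha<1$, and it excludes running time $N^{k-1}n^{O(1)}$. Part (b) says that decompressing and running the textbook algorithm is optimal among combinatorial methods.

For unrestricted algorithms our bounds are not tight: factors of $N^{1/2}$ and at most $N^{3/5}$ remain. Proposition 7.2 shows that extending Theorem 1.2(b) to all algorithms would imply a superquadratic lower bound for the min-plus matrix product.

## 2 Preliminaries

We use $[i..j]$, $[i..j)$, and $(i..j]$ for integer intervals, and $\bigcirc$ for concatenation.

A *straight-line program* (SLP) is an acyclic grammar that generates one string. We use the following elementary facts.

- Applying a morphism increases the SLP size by the total length of the images of the letters.
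- A run of $r$ equal letters has an SLP of size $O(1+\log r)$.
- Annotating each letter with its position modulo $5$, or marking the first and last letters, increases the size by a constant factor.

## 3 Lower Bound Overview

#### Hypotheses

**Definition 3.1 ($K$-Scan).** The input consists of integers $s,d$ and tables $f_{i,h}:[0..s)^2\to[0..s)$ for $i\in[1..d]$ and $h\in[1..K]$. Given values $z_1,\dots,z_K\in[0..s)$, start with $\xi=0$ and set $\xi\gets f_{i,h}(\xi,z_h)$ for all pairs $(i,h)$ in lexicographic order. The task is to decide whether some choice of values ends with $\xi=0$.

Thus a small automaton makes $d$ *passes* over $K$ variables.

**Hypothesis A.** There is no $\eta>0$ such that, for all sufficiently large constants $K$, $K$-Scan with $d\le s^\eta$ can be solved in $O(s^{(1-\eta)K})$ time.

A failure of Hypothesis A would have both of the following consequences.

- $K$-Orthogonal Vectors, with $s$ vectors of dimension $s^{o(1)}$, could be solved in $O(s^{(1-\eta)K})$ time. Here pass $i$ checks coordinate $i$.
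- Satisfiability of branching programs with $\nu$ variables and size $2^{o(\nu)}$ could be decided in $O(2^{(1-\eta)\nu})$ time. Here the variables are split into $K$ groups, and each pass simulates one step. This covers CNF formulas of unbounded width and general formulas; see [AHVW16].

ETH, and with it fixed-width SETH, has recently been reported false (see [Fis26, KPSXZ26]). We assume neither. Those results are not known to refute the hypothesis for CNF formulas of unbounded width [KPSXZ26].

**Hypothesis B** [ABV15b]. There is no $\eta>0$ such that, for all sufficiently large constants $K$, a combinatorial algorithm detects $K$-cliques in $s$-vertex graphs in $O(s^{(1-\eta)K})$ time.

As usual, "combinatorial" informally excludes algebraic methods such as fast matrix multiplication. The formal content of each of our lower bounds is a deterministic many-one reduction.

#### The reductions

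Section 4 shows that alignments simulate nondeterministic $k$-tape automata. The second and third strings pass the current state back and forth, which is why we need $k\ge3$. For the center distance, the balance among the $k$ distances also provides $k-1$ counters.

Section 5 programs these automata. The head offsets and the counters store digits, and a more significant digit takes longer to access. Section 6 solves Clique and Scan in this model. The main difficulty for Scan is that the innermost loop has time to access only the low digits. We let it guess the high digits as *velocities* of the low ones, and one quadratic identity certifies all the guesses.

Several ingredients come from earlier work. Storing choices in offsets between compressible strings, and reducing Clique to compressed problems, are ideas of Abboud, Backurs, Bringmann, and Künnemann [ABBK17]. Separators that are scarce in one string and plentiful in the others appear in the perfect alignment gadgets of [ABBK17, GKLS22]. Our traces follow Kececioglu [Kec93]. Enforcing equality through sums of squares goes back to Behrend [Beh46] and is used in reductions in [ALW14, ABHS19]. Hesse [Hes03] uses convexity to force paths to be straight.

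## 4 Simulating Machines with Strings

**Definition 4.1 (Machine).** A *machine* $\mathcal M$ has finitely many states, including a start state and an accepting state, and a set of transitions. A transition specifies a source state, a target state, one symbol for each of $k$ tapes, *speeds* $\sigma_2,\dots,\sigma_k\in\{1,2,3\}$, and a *color* in $[1..k]$. The size $|\mathcal M|$ counts states, transitions, and tape symbols.

The input is a tape $T_1$ of length $m\ge2$ and tapes $T_2,\dots,T_k$ of length $2m$. Tapes are indexed from $0$, where all heads start. A transition applies if its source is the current state and its symbols are under the heads. It advances head $1$ by one position and head $j\ge2$ by $\sigma_j$ positions.

A run of $m$ transitions is *accepting* if it ends in the accepting state with heads $2,\dots,k$ at position $2m$. Its *histogram* $(h_1,\dots,h_k)$ counts the transitions of each color.

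**Theorem 4.2.** *Let $k\ge3$. Suppose we are given a machine $\mathcal M$, SLPs of total size $g$ for its tapes, and a vector $h\in\mathbb Z_{\ge0}^k$ with sum $m$.*

1. *The existence of an accepting run reduces to LCS of $k$ strings, and also to their median distance.*
2. *The existence of an accepting run with histogram $h$ reduces to the center distance of $k$ strings.*

*In each case the alphabet has size $O(k)$, and $m\le N\le m|\mathcal M|^{O(1)}$. The strings are produced as SLPs in time and size $O(g)+|\mathcal M|^{O(1)}$.*

### 4.1 From Runs to Walks

We build a directed multigraph with edge set $E$. A vertex is a state together with residues modulo $5$ for heads $2,\dots,k$. An edge is a transition together with the residues of its tail and a flag *first*, *middle*, or *last*. The residues of its head are obtained by adding the speeds.

We keep a *first* edge only if it leaves the start state with all residues $0$. We keep a *last* edge only if it enters the accepting state with all residues $2m\bmod 5$. An edge has the color of its transition, and its *label* is its tape-1 symbol together with its flag.

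Let $W[1..m]$ be $T_1$ with the corresponding flags attached. For $j\ge2$, obtain $S_j$ from $T_j$ by replacing each position $p$ with a list of all edges in a fixed order. In this list, an edge is overwritten by $\bot$ unless its $j$th symbol is $T_j[p]$ and its $j$th tail residue is $p\bmod5$. Put $G=4|E|$.

A *solution* is a walk $e_1,\dots,e_m$ with label sequence $W$ together with, for each $j\ge2$, positions
$$0=\pi_j(0)<\pi_j(1)<\dots<\pi_j(m+1)=|S_j|+1.$$
Consecutive positions must differ by at most $G$, and $S_j[\pi_j(t)]=e_t$ must hold for $t\in[1..m]$.

**Lemma 4.3.** *There is a solution with color histogram $h$ if and only if there is an accepting run with histogram $h$.*

*Proof.* A run gives a solution because the speeds lie in $[1..3]$.

Conversely, let $p_t$ be the tape position whose list contains $\pi_j(t)$. The bound $G$ gives $p_1\le3$, $0\le p_{t+1}-p_t\le4$, and $1\le 2m-p_m\le4$. The residues then force $p_1=0$, and they force each of the other differences to equal the speed of the corresponding transition. $\square$

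### 4.2 The Parking Gadget

We now build strings $Y_1,\dots,Y_k$ in which each letter *belongs* to two strings and occurs nowhere else. A *match* is a pair of positions, in different strings, holding the same letter. A *trace* is a sequence of matches along which the positions used in each string strictly increase.

Fix $w\in\{1,2\}$. A match weighs $w$ if it involves $Y_1$, and $1$ otherwise. The *score* of a trace is its total weight.

Number the vertices, the edges, and the labels by integers in $[1..Z]$, where $Z=O(|\mathcal M|)$. Put $\lambda=2kZ$ and $H=8(k\lambda+2)$. The *code* of $i$ is $0^{2ki}1^{\lambda-2ki}$. Two distinct codes have no common subsequence longer than $\lambda-2k$. We write codes in several *channels*, each with its own two letters.

| Letters | Belong to | Kind |
|---|---|---|
| $\mathsf c_j,\ \langle_j,\ \rangle_j$ for $j\ge2$ | $Y_1,Y_j$ | heavy |
| $\mathsf u$ | $Y_1,Y_2$ | heavy |
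| $\mathsf v$ | $Y_1,Y_3$ | heavy |
| channel $\mathrm{lab}$ | $Y_1,Y_2$ | light |
| channel $\mathrm{ver}$ | $Y_2,Y_3$ | light |
| channel $\mathrm{edge}_j$ for $j\ge3$ | $Y_2,Y_j$ | light |
| $\mathsf f_j$ for $j\ge2$ | $Y_1,Y_j$ | light |
| $\mathsf f_1$ | $Y_2,Y_3$ | light |

The first string is $Y_1=\mathrm{Move}_0\,\mathrm{Main}_1\,\mathrm{Move}_1\cdots\mathrm{Main}_m\,\mathrm{Move}_m$, where
$$\mathrm{Move}_t=\mathsf c_2^{GH}\,\mathsf v^H\,\mathsf u^H\,\mathsf c_3^{GH}\cdots\mathsf c_k^{GH},$$
$$\mathrm{Main}_t=\langle_2^H\cdots\langle_k^H\ \mathrm{lab}(W[t])\ \mathsf f_2\cdots\mathsf f_k\ \rangle_2^H\cdots\rangle_k^H.$$
We omit $\mathsf v^H$ from $\mathrm{Move}_0$ and $\mathsf u^H$ from $\mathrm{Move}_m$.

For $j\ge2$, let $Y_j=\mathsf c_j^H\,\bigcirc_{i=1}^{|S_j|}\big(\mathrm{slot}_j(S_j[i])\,\mathsf c_j^H\big)$, where
$$\begin{aligned}
\mathrm{slot}_2(e)&=\mathrm{ver}(\mathrm{tail}\,e)\ \mathsf u^H\ \langle_2^H\ \mathrm{lab}(\mathrm{label}\,e)\ \mathrm{edge}_3(e)\cdots\mathrm{edge}_k(e)\ \phi_2(e)\ \rangle_2^H,\\
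\mathrm{slot}_3(e)&=\langle_3^H\ \mathrm{edge}_3(e)\ \phi_3(e)\ \rangle_3^H\ \mathsf v^H\ \mathrm{ver}(\mathrm{head}\,e),\\
\mathrm{slot}_j(e)&=\langle_j^H\ \mathrm{edge}_j(e)\ \phi_j(e)\ \rangle_j^H\qquad(j\ge4).
\end{aligned}$$
Here $\phi_j(e)$ is $\mathsf f_j$ if $e$ has color $j$. It is $\mathsf f_1^w$ if $e$ has color $1$ and $j\in\{2,3\}$, and it is empty otherwise. The slot of $\bot$ has the same heavy letters and no light letters.

Call a position *required* if it holds $\mathsf c_j$ in $Y_j$, or a bracket, $\mathsf u$, or $\mathsf v$ in $Y_1$. Every heavy match uses exactly one required position. Let $R$ be the number of required positions, and put
$$\beta=(w+k-2)\lambda+w,\qquad \Phi=wR+m\beta+(m-1)\lambda.$$

A solution defines a *canonical trace* as follows.

- In $\mathrm{Move}_t$, first match the $\pi_2(t+1)-\pi_2(t)$ next blocks $\mathsf c_2^H$ of $Y_2$. Then match, where present, $\mathsf v^H$ in slot $\pi_3(t)$ of $Y_3$, the two $\mathrm{ver}$ codes of $\mathrm{head}\,e_t=\mathrm{tail}\,e_{t+1}$, and $\mathsf u^H$ in slot $\pi_2(t+1)$ of $Y_2$. Finally, for $j=3,\dots,k$, match the $\pi_j(t+1)-\pi_j(t)$ next blocks $\mathsf c_j^H$ of $Y_j$.
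- In $\mathrm{Main}_t$, use the slots $\pi_j(t)$. Match the opening brackets, the label codes, the edge codes, the letters of the color of $e_t$, and the closing brackets.

This trace has score $\Phi$. Let $g_1$ count its matches that avoid $Y_1$, and for $j\ge2$ let $g_j$ count its matches that involve $Y_j$. If the solution has histogram $h$, then
$$g_1=\gamma_1+wh_1,\qquad g_j=\gamma_j+h_j+wh_1\ \ (j=2,3),\qquad g_j=\gamma_j+h_j\ \ (j\ge4).\tag{1}$$
The terms $\gamma_j$ count heavy matches and code matches. They do not depend on the solution and can be computed from $m$, $\lambda$, $H$, and the lengths $|S_j|$. In particular, $(g_1,\dots,g_k)$ determines $h$.

**Lemma 4.4.** *Every trace has score at most $\Phi$. If a trace has score $\Phi$, then there is a solution whose canonical trace has the same number of matches between each pair of strings.*

*Proof.* Give the $i$th match time $i$, and extend this to all positions so that time strictly increases along each string. Let $U$ be the number of unmatched required positions. The heavy matches weigh $w(R-U)$.

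**Classifying slots.** In each block $\mathsf c_j^H$ of $Y_j$ that has a matched letter, choose one such letter as its *anchor*. The block has *index* $t$ if its anchor is matched in $\mathrm{Move}_t$. Indices do not decrease along $Y_j$. We call a slot of $Y_j$:

- *skipped* if its two neighboring blocks have the same index;
- *parked in round $t$* if they have indices $t-1$ and $t$, and each required block of $Y_1$ that lies between these two $\mathsf c_j$-runs and whose letter belongs to $Y_j$ contains a matched position;
- *irregular* otherwise.

Each $Y_j$ has at most one slot parked in a given round.

**Irregular slots.** A block without an anchor has $H$ unmatched required positions and borders at most two slots.

Any other irregular slot lies between blocks of indices $t'<t$. Consider the required positions of $Y_1$ between the two corresponding $\mathsf c_j$-runs whose letters belong to $Y_j$. They can be matched only inside this slot, and at least $H$ of them are unmatched. If $t=t'+1$, this holds by definition. Otherwise, they include at least $2H$ copies of $\langle_j$, while the slot has only $H$. Different slots are charged different positions in this way.

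Hence there are at most $2U/H$ irregular slots. Each has at most $k\lambda+2$ light letters, so the light matches touching irregular slots weigh at most
$$2(k\lambda+2)\cdot 2U/H=U/2.$$

**Locating the other light matches.** The anchors and the matched required blocks give the following constraints on time.

- A skipped slot of $Y_j$ lies within one $\mathsf c_j$-run of $Y_1$.
- The letters between the brackets of a slot parked in round $t$ lie within $\mathrm{Main}_t$.
- The $\mathrm{ver}$ code of a slot of $Y_2$ parked in round $t$ lies within $\mathrm{Move}_{t-1}$, before the $\mathsf c_3$-run.
- The $\mathrm{ver}$ code of a slot of $Y_3$ parked in round $t$ lies within $\mathrm{Move}_t$, after the $\mathsf c_2$-run.

So a light letter of a skipped slot cannot be matched to $Y_1$, to a skipped slot of another string, or to a bracketed letter of a parked slot. It cannot be matched to a parked $\mathrm{ver}$ code either, by the last two constraints and because this channel belongs only to $Y_2$ and $Y_3$.

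Thus the light matches that avoid irregular slots are of two kinds. Within $\mathrm{Move}_t$, for $1\le t<m$, they join the $\mathrm{ver}$ codes of two parked slots and weigh at most $\lambda$ in total. Within $\mathrm{Main}_t$, they involve only $\mathrm{Main}_t$ and the slots parked in round $t$.

If all $k-1$ slots parked in round $t$ exist and carry the same edge, the matches within $\mathrm{Main}_t$ weigh at most $\beta$. Otherwise some edge channel loses at least $2k$, while the color letters contribute at most $w(k-1)<2k$. The weight is then less than $\beta$.

Altogether, the score is at most $\Phi-wU+U/2\le\Phi$.

**Equality.** Score $\Phi$ forces $U=0$, so no slot is irregular, and every bound above is attained. The slots parked in round $t$ therefore carry a common edge $e_t$. This edge has label $W[t]$, and $\mathrm{head}\,e_t=\mathrm{tail}\,e_{t+1}$ for $t<m$.

Each block $\mathsf c_j^H$ is matched entirely within one run, since otherwise the copies of $\langle_j$ between two runs would be unmatched. So at most $G$ blocks of $Y_j$ have any given index, and the positions of the parked slots form a solution. The number of matches of each kind is the same as in its canonical trace. $\square$

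### 4.3 LCS, Median Distance, and Center Distance

*Proof of Theorem 4.2.* Given a canonical trace, let $C^*$ be $Y_1$ with one letter inserted, at the appropriate time, for each match that avoids $Y_1$. Every string takes part in a match during every $\mathrm{Move}_t$. So there is a bound $F=|\mathcal M|^{O(1)}$, independent of the solution, on the number of letters of $C^*$ between consecutive matches of any one string. The same bound holds before its first match and after its last.

To *pad* a string with a word is to insert $F$ copies of the word at the beginning and after each letter.

**LCS.** Take $w=1$. Obtain $X_j$ by padding $Y_j$ with a list of all letters that do not belong to it.

Each letter of a common subsequence gives a match between the two strings to which it belongs, and these matches form a trace. Conversely, the letters of a canonical trace form a common subsequence, since the padding supplies them in the other strings. By Lemma 4.4, the LCS length is at least $\Phi$ if and only if a solution exists.

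**Median distance.** Take $w=1$ and $X_1=Y_1$. For $j\ge2$, obtain $X_j$ by padding $Y_j$ with a private letter $\#_j$.

Given a solution, align $C^*$ with $X_j$ by following the matches of $Y_j$, substituting its other letters for copies of $\#_j$, and deleting the rest of $X_j$. This gives
$$\delta_E(X_1,C^*)\le g_1,\qquad \delta_E(X_j,C^*)\le|X_j|-g_j\quad(j\ge2).\tag{2}$$
These bounds sum to $\sum_{j\ge2}|X_j|-\Phi$.

Now let $C$ be any string, and fix optimal alignments of $C$ with all the $X_j$. For a position $p$ of $C$, let $J(p)$ be the set of $j$ such that $p$ is aligned with an equal letter of $X_j$. Let $a_1$ count the positions with $1\notin J(p)$, and for $j\ge2$ let $a_j$ count those with $j\in J(p)$. Then
$$\delta_E(X_1,C)\ge a_1,\qquad \delta_E(X_j,C)\ge|X_j|-a_j\quad(j\ge2).\tag{3}$$
The sum of the distances is therefore at least $\sum_{j\ge2}|X_j|-\sum_p(|J(p)|-1)$. Every $J(p)$ has at most two elements, and the positions with $|J(p)|=2$ form a trace. By Lemma 4.4, the median distance is at most $\sum_{j\ge2}|X_j|-\Phi$ if and only if a solution exists.

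**Center distance.** Take $w=2$ and build the strings as for the median. Define $g_1,\dots,g_k$ from the target histogram by (1). A match involving $Y_1$ contributes $2$ to the left side below, and any other match contributes $4-3=1$. Hence
$$2\sum_{j\ge2}g_j-3g_1=\Phi.$$

Let $D=\max(g_1,|X_2|,\dots,|X_k|)$ and $P=D-g_1$. Extend each $X_j$ with $j\ge2$ by copies of $\#_j$ to length $D+g_j$, and then append $\diamond^P$ for a new letter $\diamond$. If a solution with histogram $h$ exists, the alignments behind (2) put $C^*\diamond^P$ within distance $D$ of every string.

Conversely, suppose that $C$ is within distance $D$ of every string. By (3), we have $a_1\le g_1+P$ and $a_j\ge g_j+P$ for $j\ge2$. Therefore
$$2\sum_{j\ge2}a_j-3a_1\ \ge\ \Phi+(2k-5)P.\tag{4}$$
We bound the left side position by position.

- A position holding $\diamond$, with $r=|J(p)|$, contributes $2r-3\le r\frac{2k-5}{k-1}$. Equality holds only for $r=k-1$. The values $r$ sum to at most $(k-1)P$, and $2k-5>0$. So these positions contribute at most $(2k-5)P$.
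- Any other position with $|J(p)|=2$ contributes the weight of its match. These matches form a trace, so they contribute at most $\Phi$.
- A position with $J(p)=\{1\}$ contributes $0$, and all remaining positions contribute negatively.

Thus (4) and all the bounds leading to it are equalities. In particular, $a_j=g_j+P$ for every $j$, exactly $P$ positions hold $\diamond$, each of them is aligned with $\diamond$ in all of $X_2,\dots,X_k$, and no position contributes negatively. The trace therefore has score $\Phi$ and match counts $g_1,\dots,g_k$. Lemma 4.4 and (1) yield a solution with histogram $h$.

Lemma 4.3 completes all three reductions. Each string is a morphic image of an annotated tape, apart from a short prefix and at most two final runs. The size bounds follow from Section 2. $\square$

## 5 Compressible Tapes for Nested Programs

Fix integer constants $0\le a\le b\le L$, and let $q$ be an even integer that is large in terms of $k$ and $L$. A *digit* is an element of $[0..q)$. In this section, the exponent hidden in $q^{O(1)}$ depends only on $k$, and not on $L$.

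### 5.1 Programs and Their Simulation

A *program* has the following memory:

- a *control state* with $q^{O(1)}$ possible values;
- $k-1$ *cells* at each level $\ell\in[1..b]$, each holding a digit, initially $0$;
- $k-1$ *counters* at each level $\ell\in[1..L]$, initially $0$, which can be increased but not read;
- $k(L-b)$ read-only *tag digits*.

An *instruction of level $\ell$* is a table. For each control state and each content of the level-$\ell$ cells, it lists the allowed outcomes. An outcome gives a new control state, new contents for these cells, and increments for the level-$\ell$ counters. A *tag instruction* similarly updates the control state after reading one specified tag digit. If no outcome is allowed, the execution rejects.

A *routine* is a sequence of at most $q$ instructions. A program consists of:

- routines $\mathrm{Pre}$ and $\mathrm{Post}$, with instructions of any level;
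- routines $A_{\ell,u}$ and $B_{\ell,u}$ for each $\ell\in(a..b]$ and each digit $u$, with instructions of level at most $\ell$;
- a routine $\mathrm{Core}$, with tag instructions and instructions of level at most $a$.

The program *accepts* if, for some tag digits and some *loop digits* $u_{a+1},\dots,u_b$, the sequence
$$\mathrm{Pre},\ A_{b,u_b},\dots,A_{a+1,u_{a+1}},\ \mathrm{Core},\ B_{a+1,u_{a+1}},\dots,B_{b,u_b},\ \mathrm{Post}\tag{5}$$
has an execution that ends in an accepting control state with every counter equal to a prescribed target digit. We require that no counter can reach $q$. A program is *counter-free* if all increments and targets are zero.

**Lemma 5.1.** *There is a constant $c=c(k)$ such that acceptance of a program reduces, in $O(q^{L+c})$ time, to the center distance of $k$ strings with*
$$q^L\le N\le q^{L+c},\qquad n\le q^{L-b+c}.$$
*For counter-free programs, the same holds for LCS and median distance.*

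*Proof.* We construct a machine and tapes, and then apply Theorem 4.2. Put $Q=q^{b+5}$, $M=q^{L-b}$, and $m=6MQ$. Number the cells and counters of each level by $j\in[2..k]$.

**Tapes $2,\dots,k$.** These tapes are divided into *pages* of length $Q$. Page $y$ has tag $y\bmod M$, which consists of $L-b$ digits. Position $p$ stores two things:

- the largest $e\le b+1$ such that $q^e$ divides $p$;
- the number $i=\lfloor p/2\rfloor\bmod q$ and digit $i$ of the page's tag, taken to be zero if $i\ge L-b$.

For each $e\in[2..b+5]$, the aligned fragments of length $q^e$ within a page differ only in their first symbols. So a page has an SLP of size $q^{O(1)}$, and a tape has one of size $Mq^{O(1)}$.

**Memory.** By default, the machine uses speed $2$ and color $1$. The *offset* of head $j$ at time $t$ is its position minus $2t$. Between instructions, this offset equals $\sum_{\ell=1}^b x_{j,\ell}q^\ell$ plus a multiple of $Q$, where $x_{j,\ell}$ is cell $j$ of level $\ell$. In particular, the head is at an even position. The number of steps of color $j$ so far equals $\sum_{\ell=1}^L y_{j,\ell}q^\ell$, where $y_{j,\ell}$ is counter $j$ of level $\ell$.

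**Instructions.** An instruction of level $\ell$ starts at a time divisible by $q^{\ell+1}$ and has three phases. The first two involve no cells if $\ell>b$.

1. *Read,* for $q^{\ell+1}$ steps. Head $j$ counts the multiples of $q^\ell$ strictly after its starting position, up to and including the first multiple of $q^{\ell+1}$. These positions are even, so it sees all of them. There are $q-x_{j,\ell}$ of them, which reveals the cell. The machine then guesses an allowed outcome.
2. *Write,* for $q$ periods of $q^\ell$ steps. To change a cell from $x$ to $x'$, its head moves at speed $3$ or $1$, as appropriate, during $|x'-x|$ periods.
3. *Count,* for $(k-1)q$ periods of $q^\ell$ steps. To increase counter $j$ by $\delta$, the machine uses color $j$ during $\delta$ periods.

This takes at most $q^{\ell+2}$ steps. A tag instruction takes $q$ steps, which suffice for a head to see all digits of its page's tag. The symbols of tape $1$ name the current routine, instruction, and phase, and they mark the first step of each period.

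**Tape $1$.** Give $\mathrm{Core}$ height $a$, give $A_{\ell,u}$ and $B_{\ell,u}$ height $\ell$, and give $\mathrm{Pre}$ and $\mathrm{Post}$ height $L+2$. Using idle symbols, allot $q^{\ell+2}$ steps to each instruction in a routine of height $\ell$, and $q^{\ell+3}$ steps to the routine. Define
$$P_a=\mathrm{Core},\qquad P_\ell=\bigcirc_{u=0}^{q-1}\big(A_{\ell,u}\,P_{\ell-1}\,B_{\ell,u}\big)\quad(a<\ell\le b).$$
By induction, $|P_\ell|$ is divisible by $q^{\ell+3}$ and is at most $(2\ell+1)q^{\ell+4}$.

Let $P^{(y)}$ be $P_b$ extended by idle symbols to length $Q$. In $P^{(y)}$, the first $L-b$ tag digits are the digits of $y$, and an instruction that reads one of them has its value written on the tape. Set
$$T_1=\mathrm{Pre}\ \ \mathrm{Seek}\ \ P^{(0)}\cdots P^{(M-1)}\ \ \mathrm{Post}\ \ \mathrm{Drain}.$$
Here $\mathrm{Seek}$ has $M$ periods of length $Q$, and in each period each head $j\ge2$ chooses between speeds $2$ and $3$. The part $\mathrm{Drain}$ has length $2MQ$ and allows arbitrary speeds, so all offsets can return to zero.

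The divisibility of these lengths gives every instruction its required starting time. Each $P^{(y)}$ has an SLP of size $q^{O(1)}$, so $T_1$ has one of size $Mq^{O(1)}$.

Since $2|P_b|+q^{b+1}<Q$, no head changes pages during a copy of $P_b$. The pages under heads $2,\dots,k$ supply the other $(k-1)(L-b)$ tag digits. For every $y$, the choices in $\mathrm{Seek}$ can give these digits any values.

**Selecting routines.** The machine remembers which item of (5) is due, and it idles through all other routines.

- When an $A$-routine or $\mathrm{Core}$ is due, the machine may execute or ignore each occurrence of that item.
- Any other item is executed at its first occurrence after it becomes due.
- The machine rejects if it meets a $B$-routine of level $\ell$ after executing the $A$-routine of that level but before executing $\mathrm{Core}$. It also rejects if it reaches $\mathrm{Post}$ before $\mathrm{Post}$ is due.

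Thus the executed $A$-routines are nested around the executed $\mathrm{Core}$, and each is paired with the $B$-routine of the same iteration. The executed sequences are exactly those in (5).

The machine stores a control state, the due item, and $O(k)$ digits, so it has size $q^{O(1)}$. Counters stay below $q$, so prescribing their final values is equivalent to prescribing the histogram. Theorem 4.2 now gives the lemma. $\square$

### 5.2 Frozen Digits

Counters cannot be read, but they can certify that repeated guesses agree. A *frozen digit* of level $\ell$ is a value in $[0..s)$ that is chosen nondeterministically before the execution and can be read by every instruction of level $\ell$.

**Lemma 5.2.** *Suppose that a counter-free program is additionally given $k-1$ frozen digits at each level in $[1..L]$. Suppose that (5) has $r$ instructions, whose levels do not depend on the loop digits, and that $2rs<q$. Then there is an equivalent ordinary program, with counters.*

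*Proof.* Give each frozen digit its own counter at the same level, and keep one shared accumulator in the control state. Let $r_\ell$ be the number of instructions of level $\ell$ in (5).

For each frozen digit of level $\ell$, the $i$th such instruction guesses a value $z_i\in[0..s)$ and uses it. It adds $z_i$ to the counter and $z_i^2$ to the accumulator. One extra instruction at the end of $\mathrm{Post}$ guesses $z\in[0..s)$, adds $r_\ell(s-z)$ to the counter, and subtracts $r_\ell z^2$ from the accumulator. The counter has target $r_\ell s$, and the accumulator must end at zero.

The counter meets its target exactly when $\sum_i z_i=r_\ell z$. In that case, this digit contributes
$$\sum_i z_i^2-r_\ell z^2=\sum_i(z_i-z)^2$$
to the accumulator. Hence all checks pass exactly when, for every frozen digit, all guesses agree. The counters stay below $q$, and the accumulator has $q^{O(1)}$ values. $\square$

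## 6 Lower Bounds

### 6.1 Reduction from Clique

**Lemma 6.1.** *Let $a=0$ and $b=L$. For a suitable $q=O_L(s)$, a counter-free program decides whether a given $s$-vertex graph has a $kL$-clique. A program with counters decides whether it has a $(2k-1)L$-clique.*

*Proof.* Identify the vertices with $[0..s)$, and reject larger digits. Two stored vertices can be tested for adjacency by loading one into the control state and then accessing the other. Designate one cell of each level as *special*.

- $\mathrm{Pre}$ guesses a vertex for every cell and checks that these vertices form a clique. Let $x_\ell$ be the vertex in the special cell of level $\ell$.
- $A_{\ell,u}$ checks that $u$ is adjacent to the vertices in the special cells of levels at most $\ell$. At this point, these are $x_1,\dots,x_\ell$.
- $\mathrm{Core}$ is empty.
- $B_{\ell,u}$ checks that $x_\ell$ is adjacent to the vertices in the special cells of levels below $\ell$, and then overwrites $x_\ell$ with $u$. At this point, the lower special cells hold $u_1,\dots,u_{\ell-1}$.
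- $\mathrm{Post}$ checks again that the vertices in all cells form a clique.

The pair $u_i,x_j$ is checked by $A_{i,u_i}$ if $j\le i$, and by $B_{j,u_j}$ otherwise. Every other pair among the $(k-1)L$ guessed vertices and the $L$ loop digits is checked by $\mathrm{Pre}$ or $\mathrm{Post}$. So the program accepts exactly when there is a $kL$-clique.

For the second claim, add $(k-1)L$ frozen digits and include them in the checks of both $\mathrm{Pre}$ and $\mathrm{Post}$. Only $O(L^2)$ instructions are executed, so Lemma 5.2 applies. $\square$

### 6.2 Reduction from Scan

For Scan, all variables must be read in each of many passes. We distinguish two kinds of freely chosen values in $[0..s)$, rejecting larger digits.

- A *near value* can be read by $\mathrm{Core}$. It is a tag digit or a frozen digit of level at most $a$.
- A *far value* can be read once before $\mathrm{Core}$ and once after it. It is a loop digit, a frozen digit of level above $a$, or a guess that $A_{\ell,u}$ stores in a level-$\ell$ cell for $B_{\ell,u}$ to read.

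The next lemma lets $\mathrm{Core}$ use each far value repeatedly, without giving up the contents of any low cell.

**Lemma 6.2.** *Suppose that $\kappa_1$ near values and $\kappa_2\le(k-1)a$ far values are available, and let $K\le\kappa_1+2\kappa_2$. For a suitable $q=O_L(ds)$, a program decides any given instance of $K$-Scan. It is counter-free if none of the values is a frozen digit.*

*Proof.* By adding ignored variables, assume that $K=\kappa_1+2\kappa_2$. Give each far value $y$ its own cell of level at most $a$, which $\mathrm{Pre}$ first fills with a guess $x\in[0..s)$. The Scan variables are the near values and all these pairs $x,y$, with the two members of a pair consecutive.

The control state holds the Scan state $\xi$, a constant number of digits, and an accumulator shared by all pairs. For each pair, the program does the following.

1. When $y$ is read before $\mathrm{Core}$, add $2xy$ to the accumulator.
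2. $\mathrm{Core}$ simulates the $d$ passes, reading near values directly. When pass $i$ reaches this pair, guess $\delta_i\in[0..s)$ and read the current content $z$ of the cell. Use $z-(i-1)\delta_i$ and $\delta_i$ as the two variables, rejecting if the first is outside $[0..s)$. Then add $\delta_i$ to the cell and $\delta_i^2$ to the accumulator.
3. When $y$ is read after $\mathrm{Core}$, read the final content $z$ of the cell, and add $dy^2-2yz$ to the accumulator.

The program accepts if both $\xi$ and the accumulator end at zero. Each pair contributes
$$2xy+\sum_{i=1}^d\delta_i^2+dy^2-2y\Big(x+\sum_{i=1}^d\delta_i\Big)=\sum_{i=1}^d(\delta_i-y)^2$$
to the accumulator. So the accumulator vanishes exactly when every guess $\delta_i$ equals the corresponding $y$. In that case, the cell holds $x+(i-1)y$ at the start of pass $i$, and every pass receives the same two values $x,y$. The program therefore accepts exactly the positive instances.

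Cells stay below $(d+1)s$, and $O_L(d)$ instructions are executed. A sufficiently large $q=O_L(ds)$ thus meets all requirements, including those of Lemma 5.2, which uses a separate accumulator. $\square$

### 6.3 Putting It All Together

*Proof of Theorems 1.1 and 1.2.* Let $c$ be the constant of Lemma 5.1. In each case, we handle $\rho L-O(1)$ variables or clique vertices, where $\rho$ is the claimed exponent. The $O(1)$ terms do not depend on $L$.

**Theorem 1.1(a).** Take $a=b=\lceil L/2\rceil$. The near values are the $k(L-a)$ tag digits and the $(k-1)a$ low frozen digits. The far values are the other $(k-1)(L-a)\le(k-1)a$ frozen digits. The number of variables handled by Lemma 6.2 is
$$(3k-2)(L-a)+(k-1)a=\big(2k-\tfrac32\big)L-O(1).$$

**Theorem 1.2(a).** Take $b=L-\lfloor\alpha L\rfloor+c$ and $a=\lceil kb/(2k-1)\rceil$. For large $L$ we have $b\le L$, and $n\le q^{\alpha L}\le N^\alpha$. The near values are the $k(L-b)$ tag digits. Each level in $(a..b]$ supplies $k$ far values, namely its loop digit and its $k-1$ cells. The choice of $a$ gives $k(b-a)\le(k-1)a$. The program is counter-free, and the number of variables is
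$$k(L-b)+2k(b-a)=\Big(k-(1-\alpha)\frac{k}{2k-1}\Big)L-O(1).$$

**Theorems 1.1(b) and 1.2(b).** Use Lemma 6.1 with $\rho=2k-1$ and $\rho=k$, respectively, and set $d=1$. Smaller clique sizes are handled by adding universal vertices. Since $b=L$, we have $n\le q^c\le N^\alpha$ for large $L$.

**Running time.** Given a large constant $K$, choose $L=K/\rho+O(1)$ so that the construction handles $K$. Lemma 5.1 produces an instance with $N\le q^{K/\rho+O(1)}$, where $q=O_K(ds)$. The same bound covers the time to construct the instance and to decompress it.

Suppose that the string problem can be solved in $O(N^{\rho-\epsilon})$ time, where we may assume $\epsilon\le1$. Put $\eta=\epsilon/(3\rho)$. For $d\le s^\eta$, the original instance is then solved in time
$$O\big(s^{(1+\eta)((1-3\eta)K+O(1))}\big).$$
This is $O(s^{(1-\eta)K})$ for all sufficiently large $K$, contrary to the relevant hypothesis. $\square$

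## 7 Upper Bounds

The first proposition is a minor variation on the dynamic program of [NR05].

**Proposition 7.1.** *The center distance can be computed combinatorially in $O(N^{2k-1})$ time.*

*Proof.* Merge the alignments of a center with the $k$ strings into columns. A center letter aligned with nothing can be deleted. A center letter that differs from all letters in its column can be replaced by one of them. Neither change increases any cost. So each column consumes the next letter of a nonempty set of strings and gives the center one of these letters or nothing. There are $O(1)$ choices per column and at most $N$ columns.

For each tuple of prefix lengths and each tuple of costs for the first $k-1$ strings, store the least possible cost for the last string. This table has $O(N^{2k-1})$ entries, each computed in $O(1)$ time. The entries for the full strings determine the center distance. $\square$

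The second proposition shows what it would take to remove the word "combinatorial" from Theorem 1.2(b).

**Proposition 7.2.** *Suppose that the min-plus product of $t\times t$ matrices with polynomially bounded integer or infinite entries can be computed in $t^{2+o(1)}$ time. Then compressed LCS and median distance can be computed in $n^kN^{k-1/2+o(1)}$ time.*

*Proof.* Both problems are shortest-path problems in the $k$-dimensional alignment grid, with negated weights for LCS. Put $\tau=\lceil\sqrt N\rceil$ and $t=\tau^{k-1}$. By [GKLS22, Section 3.2], in $O(n+\tau)$ time we can split each string into $O(\tau)$ phrases of length at most $\tau$. Each phrase is generated by a symbol of an SLP of size $O(n)$ whose productions have length at most two.

Each $k$-tuple of symbols of length at most $\tau$ defines a box. It has an $O(t)\times O(t)$ matrix of distances from its lower faces to its upper faces. Splitting one symbol according to its production expresses this matrix through two earlier ones, using $O(1)$ min-plus products and entrywise minima. Computing all these matrices takes $n^kt^{2+o(1)}$ time.

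Compute the values on the lower faces of the whole grid directly, in $O(N^{k-1})$ time. Then process the boxes of phrases in $O(\tau)$ waves, ordered by the sum of their indices. A wave has $O(t)$ boxes, whose inputs are already known. All boxes in a wave with the same tuple of symbols are handled by one min-plus product. The total time is $n^k\tau t^{2+o(1)}$. $\square$

## 8 Open Questions

- Can algebraic methods compute the center distance in $O(N^{2k-1-\delta})$ time for some $k\ge3$ and $\delta>0$? Under Hypothesis A, $\delta$ cannot exceed $1/2$.
- Can the LCS of three compressed strings be computed in $N^{3-\delta}n^{O(1)}$ time? Under Hypothesis A, $\delta$ cannot exceed $3/5$.
- Do the same lower bounds hold over a binary alphabet?
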